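\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,indentfirst,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\exm}{\operatorname{ex}_{\mathrm m}}
\newcommand{\ind}[1]{\overline K_{#1}}
\title{On the extremal function for wheel minors and\\ the join of a clique and a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(H\) be a graph on \(h\) vertices that becomes a forest when \(s\)
vertices are deleted. For \(s\in\{1,2\}\) and all sufficiently large
\(h\), we prove that a graph on \(n\ge s\) vertices with no \(H\) minor
has at most \(\binom s2+(h+s-2)(n-s)/2\) edges. If \(H\) is
\((s+1)\)-connected, the bound is attained for infinitely many \(n\).
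This gives the exact extremal function for all large wheels and all
large \(2\)-connected apex-forests. We also determine it for large
double wheels. For every fixed \(s\), we show that the star maximizes
the extremal function for \(K_s\vee T\) among the trees \(T\) of any
given large order.
\end{abstract}

\section{Introduction}

A graph \(H\) is a \emph{minor} of \(G\) if it can be obtained from a
subgraph of \(G\) by contracting edges. Denote by \(\exm(n,H)\) the
maximum size of an \(n\)-vertex graph with no \(H\) minor. The
\emph{extremal function} for \(H\) is \(c(H)=\sup_{n\ge1}\exm(n,H)/n\).
Mader~\cite{Mader} proved that \(c(H)\) is finite, and
Thomason~\cite{Thomason} found its asymptotic value for complete graphs.

We write \(J\vee J'\) for the join of two graphs, and set
\(K^*_{a,b}=K_a\vee\ind b\). The \emph{fan}, the \emph{wheel} and the
\emph{double wheel} on \(h\) vertices are \(K_1\vee P_{h-1}\),
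\(K_1\vee C_{h-1}\) and \(\ind2\vee C_{h-2}\), respectively. An
\emph{apex-forest} is a graph that becomes a forest when one vertex is
deleted.

The exact value of \(c(H)\) is known for few infinite families. The
theorem of Erd\H{o}s and Gallai~\cite{EG} on long cycles gives
\(c(C_h)=(h-1)/2\). Myers~\cite{Myers} proved that
\(c(K_{2,t})=(t+1)/2\) for large \(t\), and Chudnovsky et
al.~\cite{CRS} proved this for all \(t\ge2\). Kostochka and
Prince~\cite{KP3} showed that \(c(K_{3,t})=c(K^*_{3,t})=(t+3)/2\) for
\(t\ge6300\); for larger \(a\), bounds on \(c(K^*_{a,t})\) are given
in~\cite{KP1,KP2,KO}. Cs\'oka et al.~\cite{Csoka} settled disjoint
unions of odd cycles. The Erd\H{o}s--S\'os theorem, proved in 2026 by
GPT-6 Astra (see~\cite{RS}), gives \(c(T)=(h-2)/2\) for every tree
\(T\) on \(h\) vertices.

Reed and Wood~\cite{RW} studied \(c(H)\) for general sparse graphs.
Haslegrave et al.~\cite{HKL} and Hendrey et al.~\cite{HNW} obtained
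asymptotically sharp results. In particular, it is shown in~\cite{HNW}
that \(c(H)=(1+o(1))\max\{h/2,\tau(H)\}\) for every planar graph \(H\)
on \(h\) vertices, where \(\tau(H)\) is the vertex cover number. For
wheels, double wheels and apex-forests, this gives \(c(H)=h/2+o(h)\).
Liu and Yoo~\cite{LY1,LY2} studied minimum degree and tree-width
conditions for apex-forest and wheel minors. To our knowledge, the
exact value of \(c(H)\) was not known for large wheels or fans. In
this paper, we determine it for these graphs and for a much wider
class.

Our proof takes a minor-minimal counterexample and shows that it is
almost complete. To do so, we isolate highly connected subgraphs with
a theorem of Penev et al.~\cite{PTT}. We use small connected
dominating sets as branch sets, as is done for complete bipartite
minors in~\cite{KP1,KO}, and we embed small components with the
regularity lemma, as in~\cite{HNW}. In an almost complete graph, we
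reduce the problem for an arbitrary tree to the problem for a star.
The theorem of Kostochka and Prince~\cite{KP3} then supplies the exact
constants.

For positive integers \(s,h\), let
\[
 \Psi_s(n)=\binom s2+\frac{h+s-2}{2}\,(n-s).
\]
If \(n=s+m(h-s-1)\), this is the number of edges of
\(K_s\vee mK_{h-s-1}\).

\begin{theorem}\label{thm:main}
The following holds for all sufficiently large \(h\). Let \(H\) be a
graph on \(h\) vertices, and let \(S\) be a set of \(s\in\{1,2,3\}\)
vertices such that \(H-S\) is a forest. If \(s=3\), assume also that
\(H-S\) has maximum degree at most \(\sqrt h\). Then
\[
 \exm(n,H)\le\Psi_s(n)\qquad\text{for every }n\ge s.
\]
If \(H\) is \((s+1)\)-connected, then equality holds whenever
\(h-s-1\) divides \(n-s\), and \(c(H)=(h+s-2)/2\).
\end{theorem}

Deleting one vertex from a fan, two from a wheel, or three from a
double wheel leaves a path. These graphs are \(2\)-, \(3\)- and
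\(4\)-connected, respectively, so we obtain the following.

\begin{corollary}
Let \(H\) have \(h\) vertices, with \(h\) sufficiently large. Then
\[
 c(H)=\begin{cases}
 (h-1)/2&\text{if \(H\) is a fan or any other \(2\)-connected apex-forest},\\
 h/2&\text{if \(H\) is a wheel},\\
 (h+1)/2&\text{if \(H\) is a double wheel}.
 \end{cases}
\]
\end{corollary}

The bound in Theorem~\ref{thm:main} fails for \(s=3\) without a degree
condition, and for \(s\ge4\) even with one; see Section~2. For general
\(s\), we prove that the star is the hardest tree to force.

\begin{theorem}\label{thm:star}
Fix \(s\ge1\), and let \(h\) be sufficiently large. For every tree
\(T\) on \(h-s\) vertices and every \(n\ge s\),
\[
 \exm(n,K_s\vee T)\le\binom s2+c(K^*_{s+1,h-s-1})\,(n-s).
\]
In particular, \(c(K_s\vee T)\le c(K_s\vee K_{1,h-s-1})\).
\end{theorem}

By~\cite{KP2}, \(c(K^*_{a,t})\le t/2+4a\log_2a\) for fixed \(a\ge2\)
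and large \(t\). Theorem~\ref{thm:star} therefore gives
\(c(H)=h/2+O_s(1)\) for every \(h\)-vertex graph \(H\) that becomes a
forest when \(s\) vertices are deleted.

Section~2 contains the constructions and the results that we quote. In
Section~3 we find \(K_s\vee T\) minors in three kinds of graphs: highly
connected graphs, graphs with a small vertex cover, and almost complete
graphs. We then apply these results to a minimal counterexample.

\section{Preliminaries and notation}

Graphs are finite and simple. We use \(v(G)\), \(e(G)\), \(\delta(G)\)
and \(\Delta(G)\) for the order, size, minimum degree and maximum
degree of \(G\). The open and closed neighborhoods of \(x\) are
\(N(x)\) and \(N[x]\), and \(d_A(x)=|N(x)\cap A|\). For disjoint sets
\(A,B\), let \(e(A)\) count the edges inside \(A\) and \(e(A,B)\) the
edges between \(A\) and \(B\). A vertex is \emph{complete to} \(B\) if
it is adjacent to all of \(B\), and an edge is complete to \(B\) if
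both its ends are. A vertex is \emph{universal} if it is adjacent to
all other vertices.

A \emph{model} of \(H\) in \(G\) assigns disjoint nonempty
\emph{branch sets} in \(V(G)\) to the vertices of \(H\), so that each
branch set induces a connected graph and the branch sets of adjacent
vertices are joined by an edge. Such a model exists if and only if
\(H\) is a minor of \(G\).

From now on, \(s\ge1\) is fixed and \(T\) is a tree on \(h-s\)
vertices. The notation \(a\gg b\) means that \(b>0\) is sufficiently
small in terms of \(a\) and the constants chosen earlier. In every
statement, \(h\) is sufficiently large in terms of \(s\) and the
constants in that statement. No constant depends on \(T\) or on the
host graph. We will use the identity
\begin{equation}\label{eq:nonedges}
 \binom n2-\Psi_s(n)=\frac{(n-s)(n+1-h)}2 .
\end{equation}
It shows that a graph with \(n\ge s\) vertices and more than
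\(\Psi_s(n)\) edges has \(n\ge h\).

The following gluing construction is standard.

\begin{lemma}\label{lem:glue}
Let \(H\) be an \((s+1)\)-connected graph on \(h\) vertices. If \(G\)
has more than \(s\) vertices, contains \(K_s\), and has no \(H\) minor,
then
\[
 c(H)\ge\frac{e(G)-\binom s2}{v(G)-s}.
\]
Moreover, \(c(H)\ge(h+s-2)/2\), and \(\exm(n,H)\ge\Psi_s(n)\) whenever
\(n\ge s\) and \(h-s-1\) divides \(n-s\).
\end{lemma}
\begin{proof}
Take \(m\) copies of \(G\) that share a copy of \(K_s\) and are
otherwise disjoint. Suppose that their union has a model of \(H\). At
most \(s\) branch sets meet the common clique. As \(H\) is
\((s+1)\)-connected, all other branch sets lie in one copy of \(G\).
Intersecting every branch set with this copy gives a model of \(H\) in
\(G\), a contradiction. The union has \(s+m(v(G)-s)\) vertices and
\(\binom s2+m\bigl(e(G)-\binom s2\bigr)\) edges. Letting
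\(m\to\infty\) proves the first assertion. For the others, take
\(G=K_{h-1}\).
\end{proof}

We next justify the restrictions on \(s\) in Theorem~\ref{thm:main}.
Let \(4\) divide \(h+1\), and let \(G\) be the complement of
\((h+1)/4\) disjoint paths on four vertices. Every \(h\)-vertex minor
of \(G\) is a subgraph of \(G/xy\) for some edge \(xy\). If
\(z\notin\{x,y\}\) is universal in \(G/xy\), then \(z\) is an end of
one of the paths, and its neighbor on that path is \(x\) or \(y\).
Hence \(G/xy\) has at most three universal vertices, and \(G\) has no
\(K^*_{4,h-4}\) minor. Thus \(G\) has no \(K_3\vee K_{1,h-4}\) minor,
and no \(K_s\vee T\) minor if \(s\ge4\). However, \(G\) has only
\(3(h+1)/4\) nonedges, so \(e(G)>\Psi_s(h+1)\) by~\eqref{eq:nonedges}.

We need two well-known ways of cutting a forest.

\begin{lemma}\label{lem:forest}
Let \(F\) be a forest and \(j\) a positive integer.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em,itemsep=0pt,topsep=2pt]
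\item There is a set of at most \(v(F)/(j+1)\) vertices whose deletion
      leaves components of order at most \(j\).
\item If \(F\) is a tree and \(j<v(F)\), then there are a vertex \(u\)
      and a union \(F'\) of components of \(F-u\) with
      \(j\le v(F')<2j\).
\end{enumerate}
\end{lemma}
\begin{proof}
Root a component of order greater than \(j\), and let \(u\) be a lowest
vertex with at least \(j\) proper descendants. The subtree at each
child of \(u\) has at most \(j\) vertices. For (a), put \(u\) in the
set, discard \(u\) and its descendants, and repeat. For (b), add these
subtrees to \(F'\) one by one until \(v(F')\ge j\).
\end{proof}

Besides the theorems of Menger, K\H{o}nig, Hall and Tur\'an and the
Chernoff bounds, we use the following four results.

\begin{theorem}[Kostochka and Prince~\cite{KP3}]\label{thm:KP}
If \(t\ge6300\) and \(n\ge t+3\), then every graph with \(n\) vertices
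and more than \((t+3)(n-2)/2+1\) edges has a \(K^*_{3,t}\) minor.
\end{theorem}

\begin{theorem}[Penev, Thomass\'e and Trotignon~\cite{PTT}]\label{thm:PTT}
Let \(\kappa\) be a positive integer and \(\delta(G)\ge2\kappa^2\).
Then \(G\) has a \((\kappa+1)\)-connected induced subgraph \(J\) such
that the set \(B\) of vertices of \(J\) with a neighbor outside \(J\)
satisfies \(B\ne V(J)\) and \(|B|<2\kappa^2\).
\end{theorem}

We call \(B\) the \emph{boundary} of \(J\) in \(G\).

\begin{theorem}[Thomas and Wollan~\cite{TW}]\label{thm:TW}
If \(x_1,\dots,x_\ell,y_1,\dots,y_\ell\) are distinct vertices of a
\(10\ell\)-connected graph, then there are \(\ell\) disjoint paths, the
\(i\)th of which joins \(x_i\) to \(y_i\).
\end{theorem}

A pair \((A,B)\) of disjoint vertex sets is \emph{\(\xi\)-regular} if,
whenever \(A'\subseteq A\) and \(B'\subseteq B\) satisfy
\(|A'|>\xi|A|\) and \(|B'|>\xi|B|\), the edge densities of \((A',B')\)
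and \((A,B)\) differ by less than \(\xi\). We use Szemer\'edi's
regularity lemma in its degree form.

\begin{theorem}[{see~\cite[Theorem~1.10]{KS}}]\label{thm:reg}
For every \(\xi>0\) there is \(m_0\) with the following property. For
every graph \(J\) and every \(\rho\in[0,1]\), there are a partition
\(V_0,V_1,\dots,V_m\) of \(V(J)\) with \(m\le m_0\) and a spanning
subgraph \(J'\) such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em,itemsep=0pt,topsep=2pt]
\item \(|V_0|\le\xi v(J)\) and \(|V_1|=\dots=|V_m|\);
\item each vertex is incident with at most \((\rho+\xi)v(J)\) edges of
      \(E(J)\setminus E(J')\);
\item in \(J'\), the sets \(V_1,\dots,V_m\) are independent, and each
      pair of them is \(\xi\)-regular with density \(0\) or greater
      than \(\rho\).
\end{enumerate}
\end{theorem}

\section{Proofs of \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:star}}{Theorems 1.1 and 1.3}}

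\subsection{Highly connected graphs}

Call a graph \emph{highly connected} if its connectivity is at least
\(h^{1/3}\). The sets in the next lemma may be large, but they use few
vertices of \(U\).

\begin{lemma}\label{lem:dominate}
Fix \(C\ge1\). Let \(J\) be highly connected, and let
\(U\subseteq V(J)\) be a nonempty set with \(|U|\le Ch\) and
\(\delta(J[U])\ge h/4\). Let \(r_1,\dots,r_p\) be distinct vertices of
\(J\), where \(p\le h^{3/10}\). Then \(J\) has a model
\(Z_1,\dots,Z_p\) of \(K_p\) such that, for each \(i\), we have
\(r_i\in Z_i\), every vertex of \(U\) has a neighbor in \(Z_i\), and
\(|Z_i\cap U|=O(\log^2h)\).
\end{lemma}
\begin{proof}
We first choose disjoint sets
\(D_1,\dots,D_p\subseteq U\setminus\{r_1,\dots,r_p\}\), each of size
\(O(\log h)\), such that every vertex of \(U\) has a neighbor in each
\(D_i\). While \(o(h)\) vertices have been used, every vertex of \(U\)
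has at least \(h/5\) unused neighbors in \(U\). Some unused vertex is
therefore adjacent to at least a \(1/(5C)\) fraction of the vertices of
\(U\) that have no neighbor in \(D_i\) yet. Adding such vertices
greedily completes \(D_i\) in \(O(\log h)\) steps.

The sets \(D_i\cup\{r_i\}\) have \(o(h^{1/3})\) vertices in total. For
each such vertex \(w\), choose a neighbor \(w'\) outside these sets,
with all choices distinct. Order each \(D_i\cup\{r_i\}\) cyclically.
By Theorem~\ref{thm:TW}, there are disjoint paths joining each \(w'\)
to the successor of \(w\). With the edges \(ww'\), they form disjoint
cycles \(O_1,\dots,O_p\) such that \(D_i\cup\{r_i\}\subseteq V(O_i)\).

For each \(w\in D_i\), take a shortest path from \(r_i\) to \(w\) in
the induced graph \(J[V(O_i)]\). Let \(Z_i\) be the union of the vertex
sets of these paths. A vertex of \(D_i\) has at most three neighbors on
a shortest path, and every vertex of \(U\) has a neighbor in \(D_i\).
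So each path has at most \(3|D_i|\) vertices in \(U\), and
\(|Z_i\cap U|\le3|D_i|^2\). Since \(D_i\subseteq Z_i\cap U\), any two
of the sets \(Z_i\) are joined by an edge.
\end{proof}

\begin{lemma}\label{lem:tile}
Fix \(C\ge1\) and \(\gamma>0\). Let \(J\) be a graph with
\(h/5\le v(J)\le Ch\), and let \(F\) be a forest whose components have
order at most \(h^{3/4}\). If \(F\not\subseteq J\), then there is a
partition \(V(J)=X\dot\cup Y\dot\cup I\) with
\[
 2|X|+|Y|\le v(F)+\gamma h,\qquad e(I)+e(I,Y)\le\gamma h^2 .
\]
\end{lemma}
\begin{proof}
Choose \(\gamma,C^{-1}\gg\rho\gg\xi\), and apply
Theorem~\ref{thm:reg}. Let \(L=|V_1|\), so \(L=\Omega(h)\) and
\(mL\le Ch\). Form a bipartite graph on two copies of
\(\{1,\dots,m\}\) by joining \(i\) in the first copy to \(j\) in the
second if \(i\ne j\) and \((V_i,V_j)\) has positive density in \(J'\).
Let \(\nu\) be its matching number. By K\H{o}nig's theorem, there are
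sets \(A,B\subseteq\{1,\dots,m\}\) with \(|A|+|B|=\nu\) such that every
edge \((i,j)\) has \(i\in A\) or \(j\in B\).

Suppose that \(\nu L\le v(F)+\gamma h/2\). Let \(X\) be the union of
\(V_0\) and the sets \(V_i\) with \(i\in A\cap B\). Let \(Y\) be the
union of the sets \(V_i\) with \(i\) in exactly one of \(A,B\), and let
\(I\) consist of the remaining vertices. Then
\(2|X|+|Y|=\nu L+2|V_0|\le v(F)+\gamma h\). If \((i,j)\) is an edge,
then so is \((j,i)\), and hence \(i\notin A\cup B\) implies
\(j\in A\cap B\). Thus \(J'\) has no edge inside \(I\) or between \(I\)
and \(Y\). It follows that
\(e(I)+e(I,Y)\le(\rho+\xi)C^2h^2\le\gamma h^2\).

Suppose now that \(\nu L>v(F)+\gamma h/2\). We show that
\(F\subseteq J\). For each \(i\ge1\), choose two disjoint subsets of
\(V_i\) of size \(\lfloor L/2\rfloor\), one for each copy of \(i\). A
maximum matching gives \(\nu\) disjoint pairs of these subsets. Embed
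the components of \(F\) one at a time, each into one pair, with the
larger color class on a side that has the most unused vertices. Then
the numbers of unused vertices on the two sides of a pair always differ
by at most \(h^{3/4}\).

At every step, the pairs have at least \(\gamma h/3\) unused vertices
in total. So some pair has at least \(\gamma L/(3C)\) of them, and at
least \(\gamma L/(7C)>\xi L\) on each side. By regularity, the density
between these two unused sets is at least \(\rho/2\). They therefore
span a bipartite subgraph of minimum degree \(\Omega(h)\), in which the
next component can be embedded greedily with its color classes on the
prescribed sides.
\end{proof}

Say that a graph \(J\) is \emph{\(t\)-rich} if, for every forest \(F\)
with \(v(F)\le t\) and all distinct \(r_1,\dots,r_{s+1}\in V(J)\), it
has a model of \(K_{s+1}\vee F\) in which the branch sets of
\(K_{s+1}\) contain \(r_1,\dots,r_{s+1}\), respectively. We call these
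vertices the \emph{roots}. Note that
\begin{equation}\label{eq:onevertex}
 K_s\vee T\subseteq K_{s+1}\vee(T-u)\qquad\text{for every }u\in V(T).
\end{equation}

\begin{lemma}\label{lem:rich}
Fix \(C\ge1\) and \(\eta>0\). Let \(J\) be highly connected, and let
\(U\subseteq V(J)\) be a nonempty set with \(|U|\le Ch\) and
\(d=\delta(J[U])\ge h/4\).
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em,itemsep=0pt,topsep=2pt]
\item \(J\) is \(t\)-rich for \(t=\min\{|U|,2d\}-\eta h\).
\item If \(d\ge h/2\), \(|U|\ge(1+\eta)h\), and \(J\) has no
      \(K_s\vee T\) minor, then some \(X\subseteq U\) satisfies
      \(|X|\le(1/2+\eta)h\) and \(e(U\setminus X)\le\eta h^2\).
\end{enumerate}
\end{lemma}
\begin{proof}
Choose \(\eta\gg\beta\). In (a), suppose that \(J\) is not \(t\)-rich.
In (b), set \(t=h\); then \(J\) is not \(t\)-rich,
by~\eqref{eq:onevertex}. In both cases \(|U|\ge t+\eta h\). Fix a
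forest \(F\) and roots for which the required model does not exist.

By Lemma~\ref{lem:forest}(a), there is a set \(W\) of \(O(h^{1/4})\)
vertices such that the components of \(F-W\) have order at most
\(h^{3/4}\). Apply Lemma~\ref{lem:dominate} with \(p=s+1+|W|\), using
the given roots and any \(|W|\) further vertices. Let \(Z\) be the
union of the resulting sets. They can serve as the branch sets of
\(K_{s+1}\) and \(W\), so a copy of \(F-W\) in \(J[U\setminus Z]\)
would complete the model. Hence there is no such copy. Apply
Lemma~\ref{lem:tile} to \(J[U\setminus Z]\) with \(\gamma=\beta^2/2\),
and add the \(o(h)\) vertices of \(U\cap Z\) to \(X\). This gives a
partition \(U=X\dot\cup Y\dot\cup I\) with
\[
 2|X|+|Y|\le t+\beta^2h,\qquad e(I)+e(I,Y)\le\beta^2h^2 .
\]
Since \(|U|\ge t+\eta h\), we have \(|I|\ge\beta h\). Some vertex of
\(I\) therefore has at most \(2\beta h\) neighbors in \(I\cup Y\).
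Thus \(|X|\ge d-2\beta h\), and
\[
 0\le|Y|\le t-2d+5\beta h .
\]
In (a), this contradicts \(t\le2d-\eta h\). In (b), it gives
\(|Y|\le5\beta h\), so \(e(U\setminus X)\le14\beta^2h^2\le\eta h^2\).
Also \(|X|\le(1+\beta^2)h/2\).
\end{proof}

\subsection{Graphs with a small vertex cover}

The next two lemmas deal with the structure in
Lemma~\ref{lem:rich}(b). Set \(\alpha=1/(1000s)\).

\begin{lemma}\label{lem:cover}
Let \(G\) have \(n\ge s\) vertices and more than \(\Psi_s(n)\) edges.
If some \(X\subseteq V(G)\) satisfies \(|X|\le(1/2+\alpha)h\) and
\(e(G-X)\le\alpha h^2\), then \(G\) has a \(K_s\vee T\) minor.
\end{lemma}
\begin{proof}
Since \(n\ge h\), we may enlarge \(X\) and assume that \(x=|X|\)
satisfies \(h/2\le x\le(1/2+\alpha)h\). Let \(A=V(G)\setminus X\) and
\(b=(h+s-2)/2\). Define the \emph{excess} of \(a\in A\) to be
\(d_X(a)-b\). The total excess is
\[
 e(X,A)-b(n-x)\ge b(x-s)-\frac{x^2}2-\alpha h^2
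 \ge\Bigl(\frac18-\frac{\alpha^2}2-\alpha\Bigr)h^2-O(h)\ge\frac{h^2}9 .
\]
Delete from \(A\) the vertices of nonpositive excess. Every remaining
vertex \(a\) satisfies
\begin{equation}\label{eq:excess}
 d_X(a)\ge\lfloor b\rfloor+1=\Bigl\lfloor\frac{h+s}2\Bigr\rfloor\ge\frac h2 .
\end{equation}
So \(a\) has at most \(\alpha h\) nonneighbors in \(X\), and it is
complete to a random \(s\)-subset of \(X\) with probability at least
\(1-2\alpha s\). Hence there is an \(s\)-subset \(S\) of \(X\) such
that the vertices of \(A\) complete to \(S\) have total excess at least
\(h^2/10\). Delete all other vertices from \(A\).

Now repeat the following operation as long as possible, always
computing excesses with respect to the current set \(X\). Delete from
\(X\) a vertex outside \(S\) with fewer than \((s+1)h\) neighbors in
\(A\), and then delete from \(A\) all vertices of nonpositive excess.
Each operation lowers the total excess by less than \((s+1)h\). After
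at most \(\lfloor\alpha h\rfloor+1\) operations the total excess is
still positive, so \(A\ne\varnothing\), and \(|X|\ge h/2\)
by~\eqref{eq:excess}. The process therefore stops after at most
\(\alpha h\) operations.

At the end, every vertex of \(A\) has at least
\(\lfloor(h-s)/2\rfloor\) neighbors in \(X\setminus S\), and every
vertex of \(X\setminus S\) has at least \((s+1)h\) neighbors in \(A\).
A smallest color class of \(T\) has at most \(\lfloor(h-s)/2\rfloor\)
vertices. We can thus embed \(T\) greedily, with this class mapped to a
set \(P\subseteq X\setminus S\) and the other class mapped into \(A\).
Map \(K_s\) to \(S\). An edge of \(K_s\vee T\) can be missing only
between some \(z\in S\) and another vertex \(y\in S\cup P\). For each
such pair, add an unused neighbor of \(y\) in \(A\) to the branch set
of \(z\). This branch set stays connected, as all vertices of \(A\) are
adjacent to \(z\). The choices are possible because at most
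\(h+sh/2+\binom s2\le(s+1)h\) vertices of \(A\) are used in total.
\end{proof}

\begin{lemma}\label{lem:matching}
Fix \(0<\mu<1/10\), and let \(\zeta=\mu/(400s)\). Let \(X,A\) be
disjoint vertex sets in a graph \(G\) such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em,itemsep=0pt,topsep=2pt]
\item \(|X|\le(1/2+\zeta)h\), and \(d_X(a)\ge(1/2-\zeta)h\) for every
      \(a\in A\);
\item \(G[A]\) has a matching \(M\) with \(|M|\ge\mu h\) and
      \(|A\setminus V(M)|\ge12sh\).
\end{enumerate}
Then \(G\) has a \(K_s\vee T\) minor.
\end{lemma}
\begin{proof}
Let \(A_0=A\setminus V(M)\). Call \(x\in X\) \emph{typical} if it is
adjacent to all but at most \(|A_0|/(4s)\) vertices of \(A_0\), and to
both ends of all but at most \(|M|/(4s)\) edges of \(M\). Each vertex
of \(A\) has at most \(2\zeta h\) nonneighbors in \(X\). By double
counting, at most \(24s\zeta h\) vertices of \(X\) are not typical.
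Choose a set \(S\) of \(s\) typical vertices, and let \(X'\) be the set
of the other typical vertices. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em,itemsep=0pt,topsep=2pt]
\item every vertex of \(A\) has at least
      \((1/2-26s\zeta)h\ge(1/2-\mu/13)h\) neighbors in \(X'\);
\item for all typical \(x,y\), at least \(|A_0|/4\ge3sh\) vertices of
      \(A_0\) are complete to \(S\cup\{x,y\}\);
\item for every typical \(x\), at least \(\mu h/2\) edges of \(M\) are
      complete to \(S\cup\{x\}\).
\end{enumerate}

Apply Lemma~\ref{lem:forest}(b) to \(T\) with
\(j=\lfloor\mu h/2\rfloor\), obtaining \(u\) and \(F'\). By
Lemma~\ref{lem:forest}(a), we can cut \(F'\) into components of order
at most two by deleting at most a third of its vertices. We can also
cover the edges of \(T-u-V(F')\) by at most half of its vertices. Let
\(W\) consist of \(u\) and these two sets. Then
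\[
 |W|\le1+\frac{v(F')}3+\frac{h-v(F')}2\le\Bigl(\frac12-\frac\mu{13}\Bigr)h,
\]
and \(T-W\) consists of isolated vertices and at most \(j\) disjoint
edges.

Root \(T\) at \(u\), and define an injection \(\varphi\) from the root
downward. Map each vertex of \(W\) to an unused vertex of \(X'\). If
its parent is outside \(W\), use (i) to choose this vertex adjacent to
the image of the parent. If the top vertex of a component of \(T-W\)
has parent \(w\), map the component to an unused vertex of \(A_0\) or
an unused edge of \(M\) that is complete to \(S\cup\{\varphi(w)\}\).
This is possible by (ii) and (iii).

Map \(K_s\) to \(S\). Every missing edge of \(K_s\vee T\) now has both
ends in \(S\cup\varphi(W)\). For each such edge, add an unused common
neighbor of its ends in \(A_0\) to the branch set of one end. In total
we use at most \(h+(s+1)|W|+\binom s2\le3sh\) vertices of \(A_0\), so
(ii) allows all these choices.
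\end{proof}

\subsection{Almost complete graphs}

Reed and Stein~\cite{ReedStein} proved that a large \(k\)-vertex graph
with a universal vertex and minimum degree at least
\(\lfloor2(k-1)/3\rfloor\) contains every tree on \(k\) vertices. We
need a version with a smaller minimum degree, for graphs with few
nonedges.

\begin{lemma}\label{lem:spanning}
There is an absolute constant \(\varepsilon_0>0\) with the following
property. Let \(J\) be a graph on \(k=v(T)\) vertices with
\(\delta(J)\ge k/3\) and at most \(\varepsilon_0k^2\) nonedges. If
\(J\) has a universal vertex or \(\Delta(T)\le2\sqrt k\), then
\(T\subseteq J\).
\end{lemma}
\begin{proof}
Let \(\theta=10^{-7}\), \(\eta=\theta^2/4\), and
\(\varepsilon_0=\eta^2/2\). Call a vertex of \(J\) \emph{good} if it
has at most \(\eta k\) nonneighbors. At most \(\eta k\) vertices are
not good. Set \(m=\lfloor k/100\rfloor\) and
\(m'=\lfloor k/10^4\rfloor\).

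\smallskip
\noindent\emph{Step 1. Set aside \(m\) vertices of \(T\).}\par
If \(T\) has at least \(m\) leaves, let \(I\) be a set of \(m\) leaves.
Otherwise, fewer than \(2m\) vertices have degree different from two,
and the vertices of degree two induce fewer than \(2m\) paths. These
paths contain at least \((k-6m)/3\ge m\) disjoint subpaths on three
vertices. In this case, let \(I\) be the set of middle vertices of
\(m\) such subpaths. In both cases \(I\) is independent, and the sets
\(N_T(a)\), \(a\in I\), have size at most two and are pairwise equal or
disjoint.

Choose \(I'\subseteq I\) of size \(m'\). Let \(N_1,\dots,N_p\) be the
distinct neighborhoods of the vertices of \(I'\), and let \(K\) be
their union, so \(|K|\le2m'\). Let \(w_i\) count the vertices of \(I'\)
with neighborhood \(N_i\), and assume that \(w=w_1\) is the largest of
these numbers. If \(w>2\sqrt k\), then \(N_1\) is a single vertex
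\(u\), and \(J\) has a universal vertex \(z\) by hypothesis. In this
case we reserve \(z\) for \(u\). If \(w\le2\sqrt k\), all references to
\(u\) and \(z\) below are to be ignored.

\smallskip
\noindent\emph{Step 2. Embed \(T-I\).}\par
Choose a set \(R\) of \(\lfloor m/2\rfloor\) good vertices other than
\(z\) such that \(d_R(v)\ge|R|/4\) for every \(v\in V(J)\). By the
Chernoff bound for the hypergeometric distribution, a random choice has
this property with high probability.

Order the vertices of \(T-I\) so that each has at most one earlier
neighbor, and define an embedding \(\varphi\) in this order. Put
\(\varphi(u)=z\). Map every other vertex to an unused good vertex
adjacent to the image of its earlier neighbor, if there is one. For a
vertex of \(K\), choose this image uniformly at random among the
possible vertices of \(R\). For a vertex outside \(K\), choose any
possible image outside \(R\cup\{z\}\). One exists because
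\((k-m)+|R|+2\eta k+1<k\).

For \(v\in V(J)\setminus\{z\}\), let \(Y_v\) be the sum of the \(w_i\)
for which \(\varphi(N_i)\subseteq N_J(v)\). Call \(v\) \emph{poor} if
\(Y_v<2\eta k\). Since \(|R|/4-\eta k-|K|\ge|R|/8\), each vertex of
\(K\) is mapped into \(N_J(v)\) with probability at least \(1/8\),
whatever the earlier choices were. Thus \(Y_v\) stochastically
dominates \(\sum_iw_iB_i\), where the \(B_i\) are independent Bernoulli
variables with mean \(1/64\). This sum has mean \(m'/64\ge4\eta k\),
and its terms lie in \([0,w]\). By the Chernoff bound, the expected
number of poor vertices is at most
\[
 k\exp\Bigl(-\frac{m'}{512w}\Bigr)\le k\exp\Bigl(-\frac{\theta k}w\Bigr).
\]
If \(w\le2\sqrt k\), this is less than one, and we fix \(\varphi\) with
no poor vertex. If \(w>2\sqrt k\), then \(Y_v\ge w\) for every
\(v\ne z\). In particular, there is no poor vertex when
\(w\ge2\eta k\). In the remaining case \(2\sqrt k<w<2\eta k\), the
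inequality \(e^{-x}\le2/x^2\) bounds the expectation by
\(2w^2/(\theta^2k)\le w\), and we fix \(\varphi\) with at most \(w\)
poor vertices. In all cases,
\begin{equation}\label{eq:poor}
 Y_v\text{ is at least the number of poor vertices, for every }v\ne z .
\end{equation}

\smallskip
\noindent\emph{Step 3. Embed \(I\).}\par
Let \(L\) be the set of the \(m\) unused vertices of \(J\). Join
\(a\in I\) to \(v\in L\) if \(\varphi(N_T(a))\subseteq N_J(v)\). In
this bipartite graph, each \(v\in L\) has degree at least \(Y_v\), and
each \(a\in I\) has at most \(2\eta k\) nonneighbors in \(L\). Let
\(L'\subseteq L\) be nonempty. If \(|L'|>2\eta k\), then every vertex
of \(I\) has a neighbor in \(L'\). If \(|L'|\le2\eta k\) and some
\(v\in L'\) is not poor, then \(Y_v\ge|L'|\). If all vertices of \(L'\)
are poor, then \(Y_v\ge|L'|\) for \(v\in L'\), by~\eqref{eq:poor}.
Hall's theorem now gives a perfect matching, which extends \(\varphi\)
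to \(T\).
\end{proof}

\begin{corollary}\label{cor:dense}
Let \(\varepsilon>0\) be sufficiently small. Let \(G\) be a graph on
\(n\) vertices with \(h\le n\le(1+\varepsilon)h\),
\(\delta(G)\ge h/2\), and \(e(G)>\Psi_s(n)\). Then \(G\) has at most
\(\varepsilon h^2\) nonedges. Moreover, \(G\) has a \(K_s\vee T\) minor
if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.7em,itemsep=0pt,topsep=2pt]
\item \(G\) has a \(K^*_{s+1,h-s-1}\) minor;
\item \(G\) has a \(K^*_{s,h-s}\) minor and \(\Delta(T)\le\sqrt h\).
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from~\eqref{eq:nonedges}. Take a model of
the graph in (a) or (b), contract its \(h\) branch sets, and delete the
other vertices. Call the resulting graph \(G^*\). Choosing one vertex
from each branch set shows that \(G^*\) has a spanning subgraph
isomorphic to an induced subgraph of \(G\). Hence \(G^*\) has at most
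\(\varepsilon h^2\) nonedges, and
\(\delta(G^*)\ge h/2-\varepsilon h\). Delete \(s\) universal vertices
from \(G^*\). In case (a), another universal vertex remains. In both
cases the remaining graph contains \(T\), by
Lemma~\ref{lem:spanning}.
\end{proof}

\subsection{Reduction to an almost complete graph}

\begin{lemma}\label{lem:reduction}
Fix \(\varepsilon>0\). Let \((h+s-2)/2\le c\le h\), and put
\(f(n)=\binom s2+c(n-s)\). Suppose that some graph \(G\) with
\(v(G)\ge s\) and \(e(G)>f(v(G))\) has no \(K_s\vee T\) minor. Then
there is such a graph with \(h\le v(G)\le(1+\varepsilon)h\) and
\(\delta(G)\ge h/2\).
\end{lemma}
\begin{proof}
Choose such a graph \(G\) with \(v(G)+e(G)\) minimum, and let
\(n=v(G)\). Since \(f(n)\ge\Psi_s(n)\), we have \(n\ge h\). Every
proper minor \(G'\) of \(G\) with at least \(s\) vertices satisfies
\(e(G')\le f(v(G'))\). We record the usual consequences.

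Deleting an edge shows that \(e(G)\le f(n)+1\le hn\). It follows that
every subgraph of \(G\) has average degree at most \(2h\). Deleting a
nonempty set \(W\) with \(|W|\le n-s\) shows that more than \(c|W|\)
edges meet \(W\). In particular, \(\delta(G)>c\), so
\(\delta(G)\ge h/2\). Contracting an edge shows that its ends have more
than \(c-1\) common neighbors, and hence at least \(h/2-1\). Therefore
\begin{equation}\label{eq:local}
 \delta(G[U])\ge h/2\quad\text{whenever \(U\) is a union of closed neighborhoods.}
\end{equation}
Call a vertex \emph{small} if its degree in \(G\) is at most \(100h\).
The rest of the proof has three steps.

\smallskip
\noindent\emph{Step 1. Show that \(G\) is highly connected.}\par
Let \(\kappa=\lceil h^{1/3}\rceil\). By Theorem~\ref{thm:PTT}, \(G\)
has a highly connected induced subgraph \(G_0\) whose boundary \(B_0\)
has size \(o(h)\). Suppose that \(G_0\ne G\).

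Let \(W=V(G_0)\setminus B_0\). This set is nonempty, and all neighbors
of its vertices lie in \(G_0\). So \(v(G_0)>h/2\) and
\(|W|\ge0.99v(G_0)\). A vertex outside \(G_0\) has no neighbor in
\(W\), so \(|W|\le n-s\). Hence \(v(G_0)^2/2\ge e(G_0)>c|W|\), which
gives \(v(G_0)\ge0.98h\). At most \(v(G_0)/50\) vertices have degree
greater than \(100h\) in \(G_0\), so \(W\) contains at least \(0.9h\)
small vertices. Adding their closed neighborhoods one by one, we find a
set \(U\subseteq V(G_0)\) with \(0.9h\le|U|\le102h\) and
\(\delta(G[U])\ge h/2\). By Lemma~\ref{lem:rich}(a), \(G_0\) is
\(0.8h\)-rich.

Every vertex of \(G-V(G_0)\) has at most \(|B_0|\) neighbors in
\(G_0\). So Theorem~\ref{thm:PTT} also applies to \(G-V(G_0)\). It
gives a highly connected induced subgraph \(G_1\), whose boundary
\(B_1\) in \(G-V(G_0)\) has size \(o(h)\). A vertex of
\(V(G_1)\setminus B_1\) has all its neighbors in \(V(G_1)\cup B_0\),
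so \(v(G_1)\ge0.49h\). Hence some \(v\in V(G_1)\setminus B_1\) has
degree at most \(100h\) in \(G_1\). The set \(N_G[v]\setminus B_0\)
lies in \(G_1\), and by~\eqref{eq:local} it induces a graph of minimum
degree at least \(0.49h\). By Lemma~\ref{lem:rich}(a), \(G_1\) is
\(0.44h\)-rich.

Take a largest family of disjoint paths from \(V(G_0)\) to \(V(G_1)\),
each meeting these two sets only at its ends. Let \(j\) be the number
of paths. Suppose first that \(j\ge s+1\). By
Lemma~\ref{lem:forest}(b), applied with \(\lceil h/5\rceil\), there is
a vertex \(u\) such that \(T-u\) is a disjoint union of forests
\(F_0,F_1\) with \(v(F_0)\le0.8h\) and \(v(F_1)\le0.44h\). For
\(i=0,1\), take a model of \(K_{s+1}\vee F_i\) in \(G_i\) rooted at the
ends of the same \(s+1\) paths. Joining corresponding branch sets along
the paths gives a model of \(K_{s+1}\vee(T-u)\).
By~\eqref{eq:onevertex}, this is a contradiction.

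Thus \(j\le s\). By Menger's theorem, \(V(G)=V_0\cup V_1\), where
\(V(G_i)\subseteq V_i\), there is no edge between
\(V_0\setminus V_1\) and \(V_1\setminus V_0\), and \(S=V_0\cap V_1\)
consists of one vertex from each of the \(j\) paths. As \(G_1\) is
\(0.44h\)-rich, it has a model of \(K_j\) rooted at the ends of the
paths. Extend its branch sets along the paths to \(S\). The extended
sets lie in \(V_1\). Each contains exactly one vertex of \(S\), because
every vertex of \(S\cap V(G_1)\) is a root. Contracting these sets
shows that \(G[V_0]\), with \(S\) completed to a clique, is a proper
minor of \(G\). The same argument with \(G_0\) applies to \(G[V_1]\).
Consequently,
\[
 e(G)\le f(|V_0|)+f(|V_1|)-\binom j2
 =f(n)-c(s-j)+\binom s2-\binom j2\le f(n),
\]
a contradiction. Therefore \(G=G_0\).

\smallskip
\noindent\emph{Step 2. Find one set containing many neighbors of every small vertex.}\par
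Suppose, for a contradiction, that \(n>(1+\varepsilon)h\). Let
\(\mu=\alpha/10\), let \(\zeta\) be as in Lemma~\ref{lem:matching},
and choose \(\varepsilon,\zeta\gg\eta\). If \(n\le20sh\), then
Lemma~\ref{lem:rich}(b) with \(U=V(G)\) gives a set \(X\) satisfying
the hypotheses of Lemma~\ref{lem:cover}, a contradiction. So
\(n>20sh\), and \(G\) has at least \(49n/50\ge19sh\) small vertices.

Let \(U_0\) be a union of closed neighborhoods of small vertices with
\(4h\le|U_0|\le105h\). For each small vertex \(u\), let
\(U_u=U_0\cup N[u]\). By~\eqref{eq:local} and
Lemma~\ref{lem:rich}(b), there are sets \(X_0\subseteq U_0\) and
\(X_u\subseteq U_u\) such that
\[
 |X_0|,|X_u|\le(1/2+\eta)h,\qquad
 e(U_0\setminus X_0),\,e(U_u\setminus X_u)\le\eta h^2 .
\]
We claim that
\begin{equation}\label{eq:common}
 d_{X_0}(u)\ge(1/2-\zeta)h\qquad\text{for every small vertex }u .
\end{equation}
The set \(U_0\setminus(X_0\cup X_u)\) has at least \(2h\) vertices. The
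sum of \(d_{U_0\setminus X_0}(w)+d_{U_u\setminus X_u}(w)\) over its
vertices \(w\) is at most \(4\eta h^2\). So one of these vertices has
at most \(2\eta h\) neighbors in \(U_0\setminus(X_0\cap X_u)\).
By~\eqref{eq:local}, \(|X_0\cap X_u|\ge(1/2-2\eta)h\), and hence
\(|X_u\setminus X_0|\le3\eta h\).

Let \(D=N(u)\setminus X_u\). If \(|D|\le\sqrt\eta\,h\), then
\(d_{X_u}(u)\ge h/2-\sqrt\eta\,h\). Otherwise, some \(w\in D\) has at
most \(2\sqrt\eta\,h\) neighbors in \(D\). As \(u\) and \(w\) have at
least \(h/2-1\) common neighbors, we get
\(d_{X_u}(u)\ge h/2-1-2\sqrt\eta\,h\). In both cases,
\eqref{eq:common} follows from \(|X_u\setminus X_0|\le3\eta h\).

\smallskip
\noindent\emph{Step 3. Extend \(X_0\) to a vertex cover.}\par
Call a path in \(G-X_0\) a \emph{link} if it has two or three vertices
and both its ends are small. Suppose that there are
\(\lceil\mu h\rceil\) disjoint links. Contract one edge of each link
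with three vertices, so that the links become a matching \(M\). Let
\(A\) consist of \(V(M)\) and the small vertices outside \(X_0\) and
these links. Then
\(|A\setminus V(M)|\ge19sh-|X_0|-3\lceil\mu h\rceil\ge12sh\).
By~\eqref{eq:common}, Lemma~\ref{lem:matching} applies to \(X_0\) and
\(A\) in the contracted graph. It gives a \(K_s\vee T\) minor, a
contradiction.

Thus a maximal family of disjoint links has fewer than \(\mu h\)
members. Add their vertices to \(X_0\), and call the resulting set
\(X\). Then \(|X|\le(1/2+\eta+3\mu)h\le(1/2+\alpha)h\). In \(G-X\), no
two small vertices are adjacent, and no vertex has two small neighbors.
If \(G-X\) had vertices that are not small, they would induce a graph
of minimum degree at least \(100h-|X|-1>2h\), which is impossible.
Hence \(G-X\) has no edges. Lemma~\ref{lem:cover} now gives a
\(K_s\vee T\) minor. This contradiction shows that
\(n\le(1+\varepsilon)h\).
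\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Choose \(s^{-1},\varepsilon_0\gg\varepsilon\). Let
\(H^*=K^*_{s+1,h-s-1}=K_s\vee K_{1,h-s-1}\). This graph is
\((s+1)\)-connected, so \(c(H^*)\ge(h+s-2)/2\) by
Lemma~\ref{lem:glue}. If \(h\le n\le(1+\varepsilon)h\), then
\(\binom n2\le\binom s2+h(n-s)\). Lemma~\ref{lem:reduction}, applied to
the star with \(c=h\), therefore shows that \(c(H^*)\le h\).

Suppose that the stated bound fails for \(T\). Apply
Lemma~\ref{lem:reduction} with \(c=c(H^*)\). We obtain a graph \(G\) on
\(n\) vertices with no \(K_s\vee T\) minor such that
\[
 h\le n\le(1+\varepsilon)h,\qquad\delta(G)\ge h/2,\qquad
 e(G)>\binom s2+c(H^*)(n-s).
\]
By Corollary~\ref{cor:dense}, \(G\) has no \(H^*\) minor and has at
most \(\varepsilon h^2\) nonedges. By Tur\'an's theorem, \(G\) contains
\(K_s\). Lemma~\ref{lem:glue} now gives
\[
 c(H^*)\ge\frac{e(G)-\binom s2}{n-s}>c(H^*),
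\]
a contradiction. The last assertion of the theorem follows because
\(\binom s2\le s\,c(H^*)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend \(H-S\) to a tree \(T\) on \(h-s\) vertices by repeatedly
joining two vertices of degree at most one in different components.
Then \(H\subseteq K_s\vee T\), and \(\Delta(T)\le\sqrt h\) if \(s=3\).
By Lemma~\ref{lem:glue}, it suffices to show that
\(\exm(n,K_s\vee T)\le\Psi_s(n)\) for every \(n\ge s\).

If \(s=2\), then \(c(K^*_{3,h-3})\le h/2\) by Theorem~\ref{thm:KP}, and
the bound follows from Theorem~\ref{thm:star}.

Let \(s=1\). Deleting any vertex of \(K^*_{3,h-2}\) leaves a graph
containing \(K^*_{2,h-2}\). So if a graph \(G\) on \(n\ge h\) vertices
has no \(K^*_{2,h-2}\) minor, then \(K_1\vee G\) has no
\(K^*_{3,h-2}\) minor. By Theorem~\ref{thm:KP},
\(e(G)+n\le(h+1)(n-1)/2+1\), that is, \(e(G)\le(h-1)(n-1)/2\). Hence
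\(c(K^*_{2,h-2})\le(h-1)/2\), and Theorem~\ref{thm:star} applies again.

Finally, let \(s=3\), and suppose that the bound fails. Fix a
sufficiently small \(\varepsilon>0\). By Lemma~\ref{lem:reduction} with
\(c=(h+1)/2\), there is a graph \(G\) on \(n\) vertices with no
\(K_3\vee T\) minor such that \(h\le n\le(1+\varepsilon)h\),
\(\delta(G)\ge h/2\), and \(e(G)>\Psi_3(n)\). By~\eqref{eq:nonedges},
\[
 \Psi_3(n)=\Psi_2(n)+\frac{n+1-h}2>\frac{h(n-2)}2+1 .
\]
So \(G\) has a \(K^*_{3,h-3}\) minor, by Theorem~\ref{thm:KP}.
Corollary~\ref{cor:dense}(b) then gives a \(K_3\vee T\) minor, a
contradiction.
\end{proof}

\end{document}
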